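\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Primitive sets and their divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set of integers exceeding 1 is {\it primitive} when it contains no proper divisor of any of its members. In 2018 Lichtman and Pomerance showed that the sum of $1/(a\log a)$ over such a set is less than $e^\gamma$. It is now known, as Erd\H os conjectured, that the primes give the largest sum. We give a short, self-contained proof of both results, by integrating a single inequality for the divisors of a primitive set. The estimate for the zeta function that we need comes from the midpoint and trapezoid rules.
\end{abstract}

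\maketitle

\section{Introduction}

Call a set $A$ of integers $>1$ {\bf primitive} if $a\nmid b$ for all distinct $a,b\in A$. The set $\PP$ of primes is the basic example. In 1935 Erd\H os \cite{erdos35} found that
$$
f(A):=\sum_{a\in A}\frac1{a\log a}
$$
is at most an absolute constant when $A$ is primitive. He later conjectured that the best constant is $C:=f(\PP)$, whose value is $1.6366\ldots$, see Cohen \cite{cohen}.

In 1993, Erd\H os and Zhang \cite{ez} obtained $f(A)<1.84$. Lichtman and Pomerance \cite{LP} lowered this to $e^\gamma=1.78107\ldots$, where $\gamma$ is Euler's constant, a bound that had been claimed by Clark \cite{clark}. Their proof draws on an explicit form of Mertens' theorem, a numerical bound from \cite{ez}, and a case analysis for the powers of 2. The conjecture itself was settled in 2022 by Lichtman \cite{lichtman}.

The simplest earlier proof known to us, of either bound, appeared in 2026 and is due to Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang, and Tao \cite[Theorem 1.2]{chains}. Their method, which was suggested by output of GPT-5.4 Pro, rests on the Markov chain that moves from $n$ to $n/m$ with probability $\Lambda(m)/\log n$, where $\Lambda$ is the von Mangoldt function.

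Our purpose is to give a simpler proof of the main theorems of \cite{LP} and \cite{lichtman}. Write $\PP(A)$ for the set of primes dividing at least one element of $A$.

\begin{theorem}\label{thm:egamma}
Every primitive set $A$ satisfies $f(A)<e^\gamma$.
\end{theorem}

\begin{theorem}\label{thm:primes}
Every primitive set $A$ satisfies $f(A)\le f(\PP(A))$.
\end{theorem}

We prove Theorem \ref{thm:primes} first, and then obtain Theorem \ref{thm:egamma} by checking that $C<1.78$. Theorem \ref{thm:primes} also contains Theorems 1.2 and 1.4 of \cite{LP}, without their restrictions on $A$.

The plan is to adjoin to $A$ the set $D$ of proper divisors $>1$ of its elements, and to show that $f(A)+f(D)\le f(\PP(A))+f(D)$. The argument descends from \cite{chains}. We owe to that paper the idea of bounding $f(A)$ by means of the identities \eqref{eq:mangoldt} and \eqref{eq:integrals} below, together with an upper bound for $-\zeta'/\zeta$, and the idea of rerouting the contribution of prime powers. The cancellation of $f(D)$ corresponds to conservation of flow in the network version of their method. Also, Davenport and Erd\H os \cite{DE} used \eqref{eq:mangoldt} in 1936 to get a differential inequality for the Dirichlet series of a set of multiples, and our inequality \eqref{eq:main} is a counterpart for a set of divisors.

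What we add is the observation that the whole comparison, prime powers included, can be made for each fixed $s$ before integrating, and that convexity alone gives a bound on $-\zeta'(s)/\zeta(s)$ strong enough for this. As a result we do without the chains and hitting masses of \cite[Section 2]{chains}, the monotonicity of the Dirichlet eta function behind \cite[Lemma 3.2]{chains}, the estimates for $\sum_m\Lambda(m)/(m\log^2(dm))$ in \cite[Lemma 3.3]{chains}, and the verification of sub-invariance for a modified chain. None of the results cited in this introduction is used in the proofs.

Throughout, $p$ is a prime and $s>1$ is real. Recall that $\Lambda(p^k)=\log p$ for $k\ge1$, and that $\Lambda$ vanishes elsewhere. Unique factorization gives
\begin{equation}\label{eq:mangoldt}
\log n=\sum_{d\mid n}\Lambda(n/d),\qquad\hbox{and hence}\qquad
\sum_{m\ge1}\frac{\Lambda(m)}{m^s}=-\frac{\zeta'(s)}{\zeta(s)}.
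\end{equation}
For $n>1$ we have the elementary integrals
\begin{equation}\label{eq:integrals}
\int_1^\infty\frac{ds}{n^s}=\frac1{n\log n}=\int_1^\infty(s-1)\frac{\log n}{n^s}\,ds.
\end{equation}

\section{The divisor approach}

This section contains the proof of Theorem \ref{thm:primes}. We first bound the series in \eqref{eq:mangoldt}.

\begin{lemma}\label{lem:zeta}
For $s>1$ we have
$$
\sum_{m\ge1}\frac{\Lambda(m)}{m^s}\le\frac1{s-1}-\frac1{s+1}.
$$
\end{lemma}

\begin{proof}
Put $u=s-1$. The mean value of a convex function on an interval is at most the average of its values at the endpoints, and at least its value at the midpoint. Applying this to $t^{-s}$ on intervals of length 1, we get for integers $k\ge1$,
$$
\zeta(s)-\frac12\ge\int_1^\infty\frac{dt}{t^s}=\frac1u,
\qquad
\sum_{n>k}\frac1{n^s}\le\int_{k+1/2}^\infty\frac{dt}{t^s}=\frac{(k+\frac12)^{-u}}u.
$$
Applying it to the decreasing function $e^{-uy}$ on $[\log k,\log(k+1)]$, an interval whose midpoint is less than $\log(k+\frac12)$, we get
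$$
\log\Big(1+\frac1k\Big)\Big(k+\frac12\Big)^{-u}\le\int_{\log k}^{\log(k+1)}e^{-uy}\,dy.
$$
Since $\log n=\sum_{1\le k<n}\log(1+1/k)$, it follows that
$$
-\zeta'(s)=\sum_{k\ge1}\log\Big(1+\frac1k\Big)\sum_{n>k}\frac1{n^s}
\le\frac1u\int_0^\infty e^{-uy}\,dy=\frac1{u^2}.
$$
Dividing by $\zeta(s)\ge\frac1u+\frac12$ gives $-\zeta'(s)/\zeta(s)\le\frac1u-\frac1{u+2}$, as required.
\end{proof}

The term $1/(s+1)$ saved in Lemma \ref{lem:zeta} will pay for the prime powers.

\begin{proof}[Proof of Theorem \ref{thm:primes}]
As $f(A)$ is the supremum of $f$ over the finite subsets of $A$, we may take $A$ to be finite. Let
$$
D=\{d:\ d\mid a\hbox{ and }1<d<a\hbox{ for some }a\in A\}.
$$
Then $D$ is finite, and it is disjoint from $A$ because $A$ is primitive. If $n\in A\cup D$, then every divisor $d$ of $n$ with $1<d<n$ lies in $D$. So by \eqref{eq:mangoldt} and $\Lambda(1)=0$,
$$
\log n=\Lambda(n)+\sum_{d\in D,\ d\mid n}\Lambda(n/d).
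$$
We divide by $n^s$, sum over $n\in A\cup D$, and write $n=dm$ in the last term, getting
\begin{equation}\label{eq:split}
\sum_{n\in A\cup D}\frac{\log n}{n^s}\le
\sum_{n\in A\cup D}\frac{\Lambda(n)}{n^s}+\sum_{d\in D}\frac1{d^s}\sum_{m\ge1}\frac{\Lambda(m)}{m^s}.
\end{equation}

Consider the first sum on the right. The primes in $A\cup D$ are those of $\PP(A)$. If $n=p^k\in A\cup D$ with $k\ge2$, then $d=p^{k-1}$ lies in $D$, and distinct $n$ give distinct $d$. From $e^y\ge ey$ we have $p^s\ge es\log p>(s+1)\log p$, so that
\begin{equation}\label{eq:power}
\frac{\Lambda(n)}{n^s}=\frac{\log p}{p^s}\cdot\frac1{d^s}\le\frac1{s+1}\cdot\frac1{d^s}.
\end{equation}
Putting \eqref{eq:power} and Lemma \ref{lem:zeta} into \eqref{eq:split}, we arrive at
\begin{equation}\label{eq:main}
\sum_{n\in A\cup D}\frac{\log n}{n^s}\le\sum_{p\in\PP(A)}\frac{\log p}{p^s}+\frac1{s-1}\sum_{d\in D}\frac1{d^s}.
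\end{equation}
Now multiply by $s-1$ and integrate over $s>1$. By \eqref{eq:integrals}, the result is
$$
f(A)+f(D)\le f(\PP(A))+f(D),
$$
and the finite quantity $f(D)$ cancels.
\end{proof}

\begin{remark}
Explicit inequalities of the type in Lemma \ref{lem:zeta} have a long history, see \cite{GGM}, and we claim no novelty for its statement. Its strength near $s=1$ matters here. The bound $-\zeta'(s)/\zeta(s)\le\log2/(2^{s-1}-1)$ used in \cite{chains} improves on $1/(s-1)$ by an amount tending to $\frac12\log2$ as $s\to1^+$. This would not absorb the factor $(\log p)/p^s$ in \eqref{eq:power} when $p=3$, since $\frac13\log3>\frac12\log2$.
\end{remark}

\section{The sum over primes}

Theorem \ref{thm:egamma} is immediate from Theorem \ref{thm:primes} and the known value of $C$. So as not to depend on that computation, we show in this section that Lemma \ref{lem:zeta} gives a good enough bound by hand.

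\begin{proof}[Proof of Theorem \ref{thm:egamma}]
Sum the second integral in \eqref{eq:integrals} over the primes and split it at $s=2$. Lemma \ref{lem:zeta} gives $(s-1)\sum_p(\log p)/p^s\le2/(s+1)$, which we use for $s\le2$. For $s\ge2$ we integrate term by term, all terms being positive. Thus,
$$
C\le2\log\frac32+\sum_p\frac1{p^2}\Big(1+\frac1{\log p}\Big).
$$
Here $2\log\frac32<0.811$, and the terms with $p=2,3,5$ are less than $0.611$, $0.213$, $0.065$, respectively. By the Euler product for $\zeta(2)=\pi^2/6$,
$$
\sum_{p\ge7}\frac1{p^2}<\prod_{p\ge7}\Big(1-\frac1{p^2}\Big)^{-1}-1
=\frac{\pi^2}6\cdot\frac34\cdot\frac89\cdot\frac{24}{25}-1<0.0528.
$$
As $1+1/\log7<1.514$, the terms with $p\ge7$ total less than $0.080$. Hence by Theorem \ref{thm:primes}, every primitive set $A$ has
\[
f(A)\le C<0.811+0.611+0.213+0.065+0.080=1.78<e^\gamma.\qedhere
\]
\end{proof}

\end{document}
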